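\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\fe}{\mathscr{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SK}{\mathcal{S}}
\newcommand{\Wel}{W_{\mathrm{el}}}
\newcommand{\Why}{W_{\mathrm{hy}}}
\newcommand{\Wpf}{W_{\mathrm{pf}}}
\newcommand{\Fe}{F_{\mathrm{e}}}
\newcommand{\vD}{v_{\mathrm{D}}}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\GL}{\mathrm{GL}_+(d)}
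\newcommand{\tdots}{\mathbin{\vdots}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{A short existence proof for phase separation coupled with finite-strain viscoelasticity under external distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence of global weak solutions to a model of Eiter and Schmeller, which couples a Cahn--Hilliard equation with quasistatic Kelvin--Voigt viscoelasticity of a swelling second-grade material under time-dependent Dirichlet conditions. Local solutions come from a Galerkin system in which the boundary data enter additively. One further test of the force balance brings in the multiplicative structure and yields a global bound. Only textbook tools are used, and the original smallness condition is not needed. The original energy-dissipation estimate omits the work of the viscous stress against the boundary motion, and we show by an example that it is false as stated. We prove it with this term included. We also prove it without this term for the variant of the model in which viscosity acts on the relative velocity.
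\end{abstract}

\noindent\textbf{MSC2020:} 35A01, 35K55, 35Q74, 74A30, 74B20\\
\noindent\textbf{Keywords:} Finite-strain viscoelasticity, nonsimple material, Cahn--Hilliard equation, time-dependent Dirichlet conditions, Galerkin approximation

\section{Introduction}

A polymer network that takes up a solvent may separate into swollen and dry regions while it undergoes large deformations. Eiter and Schmeller~\cite{ES} describe such hydrogels by a phase field $\psi$, which obeys a Cahn--Hilliard equation, and a deformation $v$, which obeys a quasistatic Kelvin--Voigt law with a hyperstress. The two fields interact through volumetric swelling and a Korteweg stress, and a part of the boundary is moved in a prescribed way. Their main result \cite[Theorem~2.8]{ES} asserts the existence of global weak solutions that satisfy an energy-dissipation estimate.

In this article we give a simpler proof. We obtain weak solutions in exactly the sense of~\cite{ES}, under fewer assumptions. The energy-dissipation estimate, however, has to be corrected. In the form stated in~\cite{ES} it can fail for every weak solution (Proposition~\ref{prop:example}). We prove it with the missing viscous power added, and with twice the dissipation.

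For Cahn--Hilliard systems with small-strain elasticity we refer to~\cite{Garcke}. At finite strain, frame-indifferent viscoelasticity of second-grade materials is usually treated by incremental minimization, see~\cite{FK,MR}, and~\cite{OL} for a coupling with diffusion. This is also the method of~\cite{ES}, where, following Francfort and Mielke~\cite{FM}, the deformation is written as the composition of the boundary data with an auxiliary unknown. The recent article~\cite{BFHKM} treats moving Dirichlet data of unrestricted size in thermoviscoelasticity, without a phase field, again by a time-incremental scheme. The construction closest to ours is due to Roub\'{\i}\v{c}ek~\cite{Roubicek}, see also \cite[Ch.~9]{KR}. He applies a Galerkin method to a related model with inertia and a quadratic third-grade energy, without Dirichlet conditions. From that work we take the use of one Galerkin space for the phase field and the chemical potential, and the continuation of approximate solutions inside an energy sublevel.

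The obstacle to a Galerkin method here is the moving boundary. The energy estimate requires an extension of the boundary velocity into the body, and there are two natural choices. The \emph{additive} extension $h$ is a given function and fits into a linear Galerkin ansatz, but its power is not bounded linearly by the energy. The power of the \emph{multiplicative} extension $u$ is bounded in this way, but $u$ depends on the solution and does not fit into the ansatz. We use the two one after the other. With $h$ we construct a solution on a time interval whose length depends only on a bound for the energy. For this solution $u-h$ is an admissible test function, so $h$ can be exchanged for $u$ in the energy inequality. Gronwall's lemma then bounds the energy, and finitely many restarts reach the final time. That the power of a boundary reaction does not depend on the extension is classical. The simplification comes from using this fact only after the limit passage.

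In this way we need no minimization problems, no time interpolants, no $H^{-1}$-framework and no convergence lemmas for the auxiliary unknown. Since $h$ is fixed, weak convergence of the hyperstresses suffices, and Minty's argument~\cite{Minty} identifies their limit. This replaces the strong convergence of second gradients and the convergence result for powers from~\cite{FM} that are used in~\cite{ES}. We also include short proofs of the determinant bound of Healey and Kr\"omer~\cite{HK} and of the required case of the Korn inequality of Neff~\cite{Neff} and Pompe~\cite{Pompe}, both in the uniform version of~\cite{MR}.

\paragraph{Outline}
Section~\ref{sec:main} contains the model and the results, and Section~\ref{sec:prelim} two estimates for states of finite energy. We solve the Galerkin system in Section~\ref{sec:galerkin} and prove the existence theorem in Section~\ref{sec:limit}. The counterexample is given in Section~\ref{sec:example} and is independent of the existence proof.

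\paragraph{Notation}
Throughout, $\Omega\subset\R^d$ with $d\in\{2,3\}$ is a bounded Lipschitz domain, $\GD\subset\partial\Omega$ satisfies $\mathcal H^{d-1}(\GD)>0$, and $T>0$. Function spaces are taken over $\Omega$ unless indicated otherwise, and target spaces are omitted. We write $\norm{\cdot}_r$ for the norm of $L^r$ and $(\cdot,\cdot)$ for the scalar product of $L^2$. The products of vectors, matrices and third-order tensors are $\cdot$, $:$ and $\tdots$. A dot over a function denotes its time derivative, $\sym A=\frac12(A+A^T)$, and $\GL$ is the set of matrices with positive determinant.

\section{Main results}\label{sec:main}

We recall the setting of~\cite{ES} and then state the results.

\subsection{The model}

With $F=\nabla v$ and $\Fe=F/g(\psi)$, where $g$ measures the swelling, the free energy density is
\[
W=\Wel(\Fe)+\Why(\nabla F)+\Wpf(\psi,\nabla\psi,F).
\]
Given a viscous potential $V$, the equations in $(0,T)\times\Omega$ read
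\begin{equation}\label{eq:pde}
\begin{gathered}
\dot\psi=\Delta\mu,\qquad \mu=\partial_\psi W-\dv\partial_{\nabla\psi}W,\\
\dv\big[\partial_FW+\partial_{\dot F}V(F,\dot F,\psi)-\dv\partial_G\Why(\nabla F)\big]=0.
\end{gathered}
\end{equation}
We prescribe initial values for $v$ and $\psi$, and $v=\vD$ on $\GD$. All other boundary conditions are the natural ones of the weak formulation below.

\subsection{Assumptions}

We assume the following, with positive constants $\alpha,\gamma,a,b,c,C$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\beta>d$, $p\ge2\beta$ and $q\ge\beta d/(\beta-d)$.
\item\label{A2} $\Wel\in C^1(\GL)$ satisfies
\[
\Wel(A)\ge\alpha|A|^p+c(\det A)^{-q},\qquad |\partial_A\Wel(A)A^T|\le C(1+\Wel(A)).
\]
\item\label{A3} $\Why\in C^1(\R^{d\times d\times d})$ is convex and nonnegative, and
\[
\Why(G)\ge\gamma|G|^\beta-C,\qquad |\partial_G\Why(G)|\le C(1+|G|^{\beta-1}).
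\]
\item\label{A4} $\Wpf(\psi,\nabla\psi,F)=\frac a4(\psi^2-1)^2+\frac b2|F^{-T}\nabla\psi|^2$.
\item\label{A5} $V(F,\dot F,\psi)=\frac12\dot{\mathsf C}:\mathbb D(F^TF,\psi)\dot{\mathsf C}$ with $\dot{\mathsf C}=\dot F^TF+F^T\dot F$ and a continuous fourth-order tensor $\mathbb D$, and $c|\dot{\mathsf C}|^2\le V\le C|\dot{\mathsf C}|^2$.
\item\label{A6} $g\in C^1(\R)$ satisfies $c\le g\le C$ and $|g'|\le C$.
\item\label{A7} $\vD\in C^1([0,T];C^2(\R^d;\R^d))$ satisfies $\det\nabla\vD>0$, and $\nabla\vD$, $(\nabla\vD)^{-1}$, $\nabla^2\vD$, $\partial_t\nabla\vD$ and $\partial_t\nabla^2\vD$ are bounded on $[0,T]\times\R^d$.
\end{enumerate}

\begin{remark}\label{rem:assumptions}
We have dropped the following hypotheses of~\cite{ES}: the smallness of $\alpha^{-1}\gamma\norm{\nabla^2\vD}_{L^\infty}^\beta$, the uniform continuity conditions on stress and hyperstress, the strict convexity of $\Why$, the second derivatives of $\Wel$, and the monotonicity of $g$. We make explicit three conditions that are used there tacitly. The bound on $g'$ is treated as part of (A6) in the proofs of \cite[Lemmas~3.3 and~3.7]{ES}. The sign of $\det\nabla\vD$ is needed for the energy to be defined. Finally, the initial energy is finite, as required for the a priori bound in \cite[Lemma~4.3]{ES}.
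\end{remark}

\subsection{Functional setup}

Recall that $W^{2,\beta}$ embeds compactly into $C^1(\overline\Omega)$. We set
\begin{align*}
X&=\{w\in W^{2,\beta}\mid w=0\text{ on }\GD\},&
\mathcal O&=\{v\in W^{2,\beta}\mid\det\nabla v>0\text{ on }\overline\Omega\},\\
\mathcal Y&=\{y\in\mathcal O\mid y=\mathrm{id}\text{ on }\GD\},&
\mathcal U(t)&=\{v\in\mathcal O\mid v=\vD(t,\cdot)\text{ on }\GD\}.
\end{align*}
In~\cite{ES} the determinant is required to be positive only in $\Omega$. For states of finite energy this makes no difference, as the proof of Lemma~\ref{lem:sublevel}\,(i) shows.

By Hadamard's theorem, a $C^1$-map of $\R^d$ whose derivative has a uniformly bounded inverse is a diffeomorphism. We may thus define
\[
\Phi(t,\cdot)=\vD(t,\cdot)^{-1},\qquad U(t,\cdot)=(\partial_t\vD)(t,\Phi(t,\cdot)).
\]
By~\ref{A7} and the implicit function theorem, $\Phi$ is of class $C^1$, and $\Phi$ and $U$ have bounded and continuous spatial derivatives of first and second order. Hence $y\mapsto v=\vD(t,y)$ is a bijection from $\mathcal Y$ onto $\mathcal U(t)$. The two extensions of the boundary velocity are
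\begin{equation}\label{eq:hu}
h=(\partial_t\vD)(t,\cdot)|_\Omega,\qquad u=U(t,v)=(\partial_t\vD)(t,y).
\end{equation}
For $v\in\mathcal U(t)$ they agree on $\GD$, so that $u-h\in X$.

The free energy is $\E(v,\psi)=\int_\Omega W\dd x$ on the open set $\mathcal O\times H^1$. With $\xi=F^{-T}\nabla\psi$, its derivatives are
\begin{align*}
\langle\D_v\E,w\rangle&=\int_\Omega S:\nabla w+H\tdots\nabla^2w\dd x,&
\langle\D_\psi\E,\zeta\rangle&=\int_\Omega m\zeta+b\,\xi\cdot F^{-T}\nabla\zeta\dd x,
\end{align*}
where $H=\partial_G\Why(\nabla^2v)$ and
\[
S=\frac{\partial_A\Wel(\Fe)}{g(\psi)}-b\,(\xi\otimes\xi)F^{-T},\qquad
m=-\frac{g'(\psi)}{g(\psi)}\,\partial_A\Wel(\Fe):\Fe+a(\psi^3-\psi).
\]
Locally in $\mathcal O\times H^1$, the values of $\Fe$ lie in a compact subset of $\GL$. Together with $H^1\subset L^6$ and dominated convergence, this shows that $S\in L^1$, $H\in L^{\beta'}$ and $m,\xi\in L^2$ depend continuously on $(v,\psi)$, and that $\E$ is of class $C^1$. As in~\cite{ES}, we put $\fe(t,y,\psi)=\E(\vD(t,y),\psi)$. For fixed $y$, the curve $t\mapsto\vD(t,y)$ is $C^1$ in $W^{2,\beta}$ with derivative $u$, whence
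\begin{equation}\label{eq:power}
\partial_t\fe(t,y,\psi)=\langle\D_v\E(v,\psi),u\rangle.
\end{equation}

By~\ref{A5}, the tensor $\mathbb B(F,\psi)=\partial_{\dot F}^2V$ is continuous, symmetric and positive semidefinite, with $|\mathbb B|\le C|F|^2$. For a given state $(v,\psi)$ we write
\[
\B(w_1,w_2)=\int_\Omega\mathbb B(F,\psi)\nabla w_1:\nabla w_2\dd x,\qquad
\V[w]=\tfrac12\B(w,w)=\int_\Omega V(F,\nabla w,\psi)\dd x.
\]

\subsection{Existence of weak solutions}

Fix $\theta\in\{0,1\}$. We call $(y,\psi)\colon[0,T]\to\mathcal Y\times H^1$ a \emph{weak solution} with initial data $(y^0,\psi^0)$ if $(y,\psi)(0)=(y^0,\psi^0)$,
\begin{equation}\label{eq:class}
y\in L^\infty(0,T;W^{2,\beta})\cap H^1(0,T;H^1),\qquad
\psi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*),
\end{equation}
and there is $\mu\in L^2(0,T;H^1)$ such that, with $v(t)=\vD(t,y(t))$,
\begin{subequations}\label{eq:weak}
\begin{align}
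\int_0^T\langle\dot\psi,\zeta\rangle+(\nabla\mu,\nabla\zeta)\dd t&=0,\label{eq:weak1}\\
\int_0^T\langle\D_\psi\E(v,\psi),\zeta\rangle-(\mu,\zeta)\dd t&=0,\label{eq:weak2}\\
\int_0^T\langle\D_v\E(v,\psi),w\rangle+\B(\dot v-\theta u,w)\dd t&=0\label{eq:weak3}
\end{align}
\end{subequations}
for all $\zeta\in L^2(0,T;H^1)$ and $w\in L^2(0,T;X)$. For $\theta=0$ this is the notion of weak solution to~\eqref{eq:pde} from~\cite{ES}. For $\theta=1$ the viscous stress acts on the relative velocity $\dot v-u=\nabla\vD(t,y)\dot y$. We include this variant because the viscous term of the incremental scheme in \cite[Section~4]{ES} involves only the increments of $y$.

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Assume \ref{A1}--\ref{A7}, and let $\theta\in\{0,1\}$. For all $(y^0,\psi^0)\in\mathcal Y\times H^1$ there is a weak solution such that, for every $t\in[0,T]$,
\begin{multline}\label{eq:edi}
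\fe(t,y(t),\psi(t))+\int_0^t\norm{\nabla\mu}_2^2+\B(\dot v-\theta u,\dot v-u)\dd s\\
\le\fe(0,y^0,\psi^0)+\int_0^t\partial_t\fe(s,y(s),\psi(s))\dd s.
\end{multline}
\end{theorem}

The estimate stated in~\cite{ES} is
\begin{equation}\label{eq:ES}
\fe(t,y(t),\psi(t))+\int_0^t\tfrac12\norm{\nabla\mu}_2^2+\V\dd s
\le\fe(0,y^0,\psi^0)+\int_0^t\partial_t\fe(s,y(s),\psi(s))\dd s
\end{equation}
for a.a.\ $t$. There, the definition of $\V$ amounts to $\V[\dot v-u]$ (literally so for affine $\vD$), while the proof works with $\V[\dot v]$. Since
\[
\B(\dot v-\theta u,\dot v-u)=
\begin{cases}
\V[\dot v]+\V[\dot v-u]-\V[u]&\text{if }\theta=0,\\
2\V[\dot v-u]&\text{if }\theta=1,
\end{cases}
\]
Theorem~\ref{thm:main} has the following consequences.
\begin{enumerate}[label=(\roman*)]
\item For $\theta=0$, estimate~\eqref{eq:ES} holds in both readings once $\int_0^t\V[u]\dd s$ is added on the right. This term vanishes if $\vD$ is constant in time or moves rigidly.
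\item For $\theta=1$, estimate~\eqref{eq:ES} holds as it stands, with $\V=\V[\dot v-u]$.
\end{enumerate}
The additional term in (i) cannot be omitted, whichever reading is chosen.

\begin{proposition}\label{prop:example}
Let $\theta=0$. There are data satisfying \ref{A1}--\ref{A7} and all hypotheses of \cite[Theorem~2.8]{ES} for which no weak solution satisfies~\eqref{eq:ES}, even with $\V$ replaced by $0$.
\end{proposition}

\section{Preliminary results}\label{sec:prelim}

For $K>0$ let $\SK_K$ be the set of all $(t,v,\psi)$ with $t\in[0,T]$, $v\in\mathcal U(t)$, $\psi\in H^1$ and $\E(v,\psi)\le K$. Constants $C_K$ depend only on $K$ and the data in \ref{A1}--\ref{A7}, $\Omega$, $\GD$ and $T$. The proof of (i) below is that of~\cite{HK,MR}. For (ii) we adapt the usual proof of Korn's inequality in curvilinear coordinates, see~\cite{Ciarlet}.

\begin{lemma}[Energy sublevels]\label{lem:sublevel}
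For all $(t,v,\psi)\in\SK_K$ we have
\begin{enumerate}[label=(\roman*)]
\item $\norm{v}_{W^{2,\beta}}+\norm{\psi}_{H^1}+\norm{(\det F)^{-1}}_\infty\le C_K$,
\item $\norm{w}_{H^1}^2\le C_K\B(w,w)$ for all $w\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The energy bounds $\norm{F}_p$, $\norm{\nabla F}_\beta$, $\norm{\psi}_4$ and $\norm{\xi}_2$. Poincar\'e's inequality and the boundary condition then bound $v$ in $W^{2,\beta}$. In particular, $F$ is bounded in $C^{0,\lambda}(\overline\Omega)$ with $\lambda=1-d/\beta$, and $\nabla\psi=F^T\xi$ is bounded in $L^2$. The function $J=\det F$ has a $\lambda$-H\"older constant $L=L(K)$. Every $x_0\in\overline\Omega$ is the vertex of a cone in $\Omega$ that is congruent to a fixed bounded open cone $\mathcal C$ with vertex $0$. Therefore
\[
\int_{\mathcal C}\big(J(x_0)+L|x|^\lambda\big)^{-q}\dd x\le\int_\Omega J^{-q}\dd x\le C_K.
\]
Since $\lambda q\ge d$, the left-hand side tends to $\infty$ as $J(x_0)\downarrow0$. This bounds $J(x_0)$ from below.

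(ii) By~\ref{A5}, $\B(w,w)\ge c\norm{\sym(F^T\nabla w)}_2^2$. We apply the classical Korn inequality $\norm{\nabla\omega}_2\le C(\norm{\sym\nabla\omega}_2+\norm{\omega}_2)$, valid for $\omega\in H^1$, to $\omega=F^Tw$. As $\nabla\omega=F^T\nabla w+\sum_iw_i\nabla^2v_i$, H\"older's inequality and (i) give
\begin{equation}\label{eq:korn}
\norm{w}_{H^1}\le C_K\big(\norm{\sym(F^T\nabla w)}_2+\norm{w}_r\big),\qquad\tfrac1r=\tfrac12-\tfrac1\beta.
\end{equation}
The embedding $H^1\subset L^r$ is compact because $\beta>d$.

Suppose (ii) fails. Then there are $(t_k,v_k,\psi_k)\in\SK_K$ and $w_k\in X$ with $\norm{w_k}_{H^1}=1$ and $\sym(F_k^T\nabla w_k)\to0$ in $L^2$. Along a subsequence, $t_k\to t$, $v_k\to v$ in $C^1(\overline\Omega)$, and $w_k\to w$ weakly in $H^1$ and strongly in $L^r$. Here $w\ne0$ by~\eqref{eq:korn}, $w=0$ a.e.\ on $\GD$, and $F=\nabla v$ satisfies $\det F>0$ and $\sym(F^T\nabla w)=0$. Thus $A=\nabla w\,F^{-1}$ is skew-symmetric. Locally, $v$ is a $C^1$-diffeomorphism and $w\circ v^{-1}$ has the gradient $A\circ v^{-1}$. A skew-symmetric gradient is locally constant, so $A$ is constant in the connected set $\Omega$, and $w=Av+e$ with $e\in\R^d$. Since $w\neq0$ vanishes on $\GD$, we have $A\ne0$, so $A$ has rank at least $2$. Hence $v$ maps almost all of $\GD$ into an affine subspace of dimension at most $d-2$. But $\Phi(t,v(x))=x$ on $\GD$ and $\Phi(t,\cdot)$ is Lipschitz. This contradicts $\mathcal H^{d-1}(\GD)>0$.
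\end{proof}

By (i), on $\SK_K$ the values of $F$ and $\Fe$ lie in a fixed compact subset of $\GL$, and
\begin{equation}\label{eq:stressbounds}
\norm{S}_1+\norm{H}_{\beta'}+\norm{m}_2+\norm{\mathbb B}_\infty+\norm{u}_{W^{2,\beta}}\le C_K.
\end{equation}
For the power of $u$ the dependence on $K$ is linear. This is the purpose of Ball's stress control~\cite{Ball} in~\ref{A2}, as in~\cite{FM,ES}.

\begin{lemma}[Control of the power]\label{lem:power}
There is $c_1>0$ such that for all $t\in[0,T]$, $v\in\mathcal U(t)$ and $\psi\in H^1$,
\[
|\langle\D_v\E(v,\psi),u\rangle|+\B(u,u)\le c_1\big(1+\E(v,\psi)\big).
\]
\end{lemma}

\begin{proof}
We have $\nabla u=\nabla U(t,v)F$ and $|\nabla^2u|\le C(|F|^2+|\nabla^2v|)$. Hence
\begin{align*}
|S:\nabla u|&\le C|SF^T|=C\,|\partial_A\Wel(\Fe)\Fe^T-b\,\xi\otimes\xi|,\\
|H\tdots\nabla^2u|&\le C\big(1+|\nabla^2v|^\beta+|F|^{2\beta}\big),\qquad
\mathbb B\nabla u:\nabla u\le C|F|^4.
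\end{align*}
Since $4<2\beta\le p$, each right-hand side is at most $C(1+W)$.
\end{proof}

\section{The space-discretized system}\label{sec:galerkin}

Fix $K>0$ and $(t_0,v_0,\psi_0)\in\SK_K$ with $t_0<T$. Choose increasing sequences of finite-dimensional subspaces $X_n\subset X$ and $Z_n\subset H^1$ with dense unions and with $1,\psi_0\in Z_1$. The curve
\[
\ell(t)=v_0+\vD(t,\cdot)-\vD(t_0,\cdot)
\]
is $C^1$ in $W^{2,\beta}$, has the required boundary values, and satisfies $\dot\ell=h$. We look for $v_n=\ell+z_n$ with $z_n(t)\in X_n$, and for $\psi_n(t),\mu_n(t)\in Z_n$, such that $z_n(t_0)=0$, $\psi_n(t_0)=\psi_0$ and
\begin{subequations}\label{eq:gal}
\begin{align}
(\dot\psi_n,\zeta)+(\nabla\mu_n,\nabla\zeta)&=0,\label{eq:gal1}\\
\langle\D_\psi\E_n,\zeta\rangle-(\mu_n,\zeta)&=0,\label{eq:gal2}\\
\langle\D_v\E_n,w\rangle+\B_n(\dot z_n+f_n,w)&=0\label{eq:gal3}
\end{align}
\end{subequations}
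for all $\zeta\in Z_n$ and $w\in X_n$. An index $n$ means evaluation at $(v_n,\psi_n)$, and $f_n=h-\theta u_n$, so that $\dot z_n+f_n=\dot v_n-\theta u_n$.

\begin{lemma}[Approximate solutions]\label{lem:galerkin}
There is $\delta>0$, depending on $K$ but not on $n$ or $(t_0,v_0,\psi_0)$, such that~\eqref{eq:gal} has a solution on $I=[t_0,\min\{t_0+\delta,T\}]$ with $(t,v_n(t),\psi_n(t))\in\SK_{K+1}$ for all $t\in I$. It satisfies
\begin{equation}\label{eq:galenergy}
\frac{\mathrm d}{\mathrm dt}\E_n+\norm{\nabla\mu_n}_2^2+\B_n(\dot z_n+f_n,\dot z_n)=\langle\D_v\E_n,h\rangle,
\end{equation}
and $\dot z_n$ and $\mu_n$ are bounded in $L^2(I;H^1)$ uniformly in $n$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:gal2} determines $\mu_n$, and then~\eqref{eq:gal1} determines $\dot\psi_n$. Equation~\eqref{eq:gal3} determines $\dot z_n$, because $\B_n$ is positive definite on $X_n$ by Lemma~\ref{lem:sublevel}\,(ii). So~\eqref{eq:gal} is an ordinary differential equation for $(z_n,\psi_n)$ with a continuous right-hand side on the relatively open set where $\ell(t)+z_n\in\mathcal O$. By Peano's theorem it has a maximal $C^1$-solution. Testing the three equations with $\mu_n$, $\dot\psi_n$ and $\dot z_n=\dot v_n-h$ gives~\eqref{eq:galenergy}.

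As long as $\E_n\le K+1$, we deduce from~\eqref{eq:galenergy}, Young's inequality and~\eqref{eq:stressbounds} that
\begin{equation}\label{eq:localbound}
\frac{\mathrm d}{\mathrm dt}\E_n+\norm{\nabla\mu_n}_2^2+\tfrac12\B_n(\dot z_n,\dot z_n)
\le\langle\D_v\E_n,h\rangle+\tfrac12\B_n(f_n,f_n)\le M
\end{equation}
with some $M=M(K)>0$. For $\delta=1/(2M)$ the energy therefore cannot reach $K+1$ within $I$. By Lemma~\ref{lem:sublevel}\,(i) the solution stays in a compact subset of the domain of the equation, so it exists on all of $I$. Integrating~\eqref{eq:localbound} and using Lemma~\ref{lem:sublevel}\,(ii), we bound $\dot z_n$ in $L^2(I;H^1)$ and $\nabla\mu_n$ in $L^2(I;L^2)$. Finally, $\zeta=1$ in~\eqref{eq:gal2} gives $\int_\Omega\mu_n\dd x=\int_\Omega m_n\dd x$, which is bounded by~\eqref{eq:stressbounds}. Poincar\'e's inequality completes the proof.
\end{proof}

\section{Passage to the limit and continuation}\label{sec:limit}

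We keep the setting of Section~\ref{sec:galerkin} and write $Q=I\times\Omega$.

\begin{lemma}[Local solutions]\label{lem:local}
There is a solution $(v,\psi,\mu)$ of~\eqref{eq:weak} on $I$ such that $v$ and $\psi$ have the regularity~\eqref{eq:class} on $I$, $\mu\in L^2(I;H^1)$, and $(v,\psi)(t_0)=(v_0,\psi_0)$. For every $t\in I$ we have $(t,v(t),\psi(t))\in\SK_{K+1}$ and
\begin{equation}\label{eq:edih}
\E(v(t),\psi(t))+\int_{t_0}^t\norm{\nabla\mu}_2^2+\B(\dot v-\theta u,\dot v-h)\dd s
\le\E(v_0,\psi_0)+\int_{t_0}^t\langle\D_v\E,h\rangle\dd s.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Compactness.}
By Lemmas~\ref{lem:sublevel} and~\ref{lem:galerkin}, $(v_n(t),\psi_n(t))$ is bounded in $W^{2,\beta}\times H^1$, and $\norm{v_n(t)-v_n(s)}_{H^1}\le C|t-s|^{1/2}$. Integrating~\eqref{eq:gal1} over $(s,t)$ with $\zeta=\psi_n(t)-\psi_n(s)$ gives $\norm{\psi_n(t)-\psi_n(s)}_2^2\le C|t-s|^{1/2}$. The embeddings $W^{2,\beta}\subset C^1(\overline\Omega)$ and $H^1\subset L^2$ are compact. The Arzel\`a--Ascoli theorem and weak compactness thus yield a subsequence such that, with $z=v-\ell$,
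\begin{gather*}
v_n\to v\ \text{ in }C(I;C^1(\overline\Omega)),\qquad
\psi_n\to\psi\ \text{ in }C(I;L^2)\text{ and a.e.\ in }Q,\\
(\dot z_n,\mu_n)\wto(\dot z,\mu)\ \text{ in }L^2(I;H^1),\qquad
H_n\overset{*}{\wto}\overline H\ \text{ in }L^\infty(I;L^{\beta'}).
\end{gather*}
By the uniform bounds, $\nabla^2v_n\wto\nabla^2v$ in $L^\beta$ and $\nabla\psi_n\wto\nabla\psi$ in $L^2$, both at each fixed time and on $Q$. The initial values are preserved, $v(t)\in\mathcal U(t)$, and $F_n^{-1}\to F^{-1}$ and $\nabla u_n\to\nabla u$ uniformly on $Q$. In particular $\xi_n\wto\xi$ in $L^2$, at each fixed time and on $Q$.

\emph{Step 2: The Cahn--Hilliard equation.}
Since $m_n\to m$ a.e.\ and $(m_n)$ is bounded in $L^2(Q)$, we have $m_n\wto m$ in $L^2(Q)$. We pass to the limit in~\eqref{eq:gal1} and~\eqref{eq:gal2} for test functions $\varphi(t)\zeta(x)$ with $\varphi\in C_c^\infty(\operatorname{int}I)$ and $\zeta\in\bigcup_kZ_k$, moving the time derivative onto $\varphi$. By density, $\dot\psi\in L^2(I;(H^1)^*)$, and \eqref{eq:weak1} and~\eqref{eq:weak2} hold. As in~\cite{ES}, we now test~\eqref{eq:gal2} with $\psi_n$ and~\eqref{eq:weak2} with $\psi$:
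\[
b\int_Q|\xi_n|^2=\int_Q(\mu_n-m_n)\psi_n\longrightarrow\int_Q(\mu-m)\psi=b\int_Q|\xi|^2.
\]
Hence $\xi_n\to\xi$ strongly in $L^2(Q)$. The elastic part of $S_n$ is uniformly bounded and converges a.e., so $S_n\to S$ in $L^1(Q)$.

\emph{Step 3: The force balance.}
The tensors $\mathbb B_n$ are uniformly bounded and converge a.e.\ to $\mathbb B$. Multiplication by them therefore preserves both strong and weak convergence in $L^2(Q)$. Thus
\[
\Sigma_n:=\mathbb B_n\nabla(\dot z_n+f_n)\wto\Sigma:=\mathbb B\nabla(\dot v-\theta u)\quad\text{in }L^2(Q).
\]
We pass to the limit in~\eqref{eq:gal3} for product test functions as above. Since $S\in L^\infty(I;L^1)$, density gives
\begin{equation}\label{eq:balance}
\int_Q(S+\Sigma):\nabla w+\overline H\tdots\nabla^2w=0\qquad\text{for all }w\in L^2(I;X).
\end{equation}
Test~\eqref{eq:gal3} with $z_n$ and~\eqref{eq:balance} with $z$. As $\nabla z_n\to\nabla z$ uniformly, we obtain
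\[
\int_QH_n\tdots\nabla^2z_n=-\int_Q(S_n+\Sigma_n):\nabla z_n
\longrightarrow-\int_Q(S+\Sigma):\nabla z=\int_Q\overline H\tdots\nabla^2z.
\]
Adding $\nabla^2\ell$ yields $\int_QH_n\tdots\nabla^2v_n\to\int_Q\overline H\tdots\nabla^2v$. By the convexity of $\Why$, every $G\in L^\beta(Q)$ satisfies
\[
0\le\int_Q\big(H_n-\partial_G\Why(G)\big)\tdots(\nabla^2v_n-G)
\longrightarrow\int_Q\big(\overline H-\partial_G\Why(G)\big)\tdots(\nabla^2v-G).
\]
Take $G=\nabla^2v-\varepsilon G'$ with arbitrary $G'\in L^\beta(Q)$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This shows $\overline H=\partial_G\Why(\nabla^2v)=H$, so~\eqref{eq:balance} is~\eqref{eq:weak3}.

\emph{Step 4: The energy inequality.}
Fix $t\in I$. We have $\E(v(t),\psi(t))\le\liminf_n\E_n(t)\le K+1$. Indeed, the integrals of $\Wel$ and of the double-well potential converge, since $F_n(t)\to F(t)$ uniformly and $\psi_n(t)\to\psi(t)$ in $L^4$. The other two terms are convex in the weakly convergent quantities $\xi_n(t)$ and $\nabla^2v_n(t)$.

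Now integrate~\eqref{eq:galenergy} over $(t_0,t)$. The right-hand side converges, because $S_n\to S$, $H_n\wto H$ and $h$ is a fixed function with bounded $\nabla h$ and $\nabla^2h$. The term with $\nabla\mu_n$ is weakly lower semicontinuous. For the viscous term we use $\B_n(\dot z_n-\dot z,\dot z_n-\dot z)\ge0$ in the form
\[
\B_n(\dot z_n+f_n,\dot z_n)\ge2\B_n(\dot z,\dot z_n)-\B_n(\dot z,\dot z)+\B_n(f_n,\dot z_n).
\]
By the first observation of Step~3, the time integral of the right-hand side converges to that of $\B(\dot z+h-\theta u,\dot z)=\B(\dot v-\theta u,\dot v-h)$. This proves~\eqref{eq:edih}.
\end{proof}

It remains to exchange $h$ for $u$ and to continue the solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a solution from Lemma~\ref{lem:local} we have $u-h\in L^\infty(I;X)$ by~\eqref{eq:hu} and~\eqref{eq:stressbounds}. Testing~\eqref{eq:weak3} with $\mathbf 1_{(t_0,t)}(u-h)$ gives
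\[
\int_{t_0}^t\langle\D_v\E,h\rangle\dd s=\int_{t_0}^t\langle\D_v\E,u\rangle+\B(\dot v-\theta u,u-h)\dd s.
\]
Inserting this into~\eqref{eq:edih} and writing $E(t)=\E(v(t),\psi(t))$, we find
\begin{equation}\label{eq:ediu}
E(t)+\int_{t_0}^t\norm{\nabla\mu}_2^2+\B(\dot v-\theta u,\dot v-u)\dd s\le E(t_0)+\int_{t_0}^t\langle\D_v\E,u\rangle\dd s.
\end{equation}

Set $v^0=\vD(0,y^0)$ and $K=(1+\E(v^0,\psi^0))e^{c_1T}$, and let $\delta$ be the number that Lemma~\ref{lem:galerkin} assigns to this $K$. Lemma~\ref{lem:local} provides a solution starting from $(0,v^0,\psi^0)$. Suppose that we have a solution on $[0,t_1]$ with bounded energy which satisfies~\eqref{eq:ediu} with $t_0=0$ for all $t\le t_1$. For both values of $\theta$ we have $\B(\dot v-\theta u,\dot v-u)\ge-\frac14\B(u,u)$, so Lemma~\ref{lem:power} implies
\[
1+E(t)\le1+E(0)+c_1\int_0^t(1+E(s))\dd s\qquad\text{for all }t\in[0,t_1].
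\]
Gronwall's lemma gives $E(t_1)\le K$. If $t_1<T$, we may therefore apply Lemma~\ref{lem:local} at $t_1$ with the same $\delta$. The two pieces agree at $t_1$, so their concatenation has the required regularity and solves~\eqref{eq:weak}, and the inequalities~\eqref{eq:ediu} add up. After finitely many steps we reach $T$.

Finally, let $y(t)=\Phi(t,v(t))\in\mathcal Y$. The chain rule shows that $y\in L^\infty(0,T;W^{2,\beta})$ and $\dot y=\nabla\Phi(t,v)(\dot v-u)$. Since $\nabla\Phi(t,v(t))$ is bounded in $W^{1,\infty}$ uniformly in $t$, we have $\dot y\in L^2(0,T;H^1)$. Hence $(y,\psi)$ is a weak solution. By~\eqref{eq:power}, inequality~\eqref{eq:ediu} with $t_0=0$ is~\eqref{eq:edi}.
\end{proof}

\section{Necessity of the viscous power}\label{sec:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\Omega$ be the unit ball and $\GD=\partial\Omega\cap\{x_d>0\}$. Take exponents as in~\ref{A1} and
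\[
\vD(t,y)=e^ty,\quad g\equiv1,\quad\Why(G)=|G|^\beta,\quad V=\tfrac12|\dot{\mathsf C}|^2,\quad y^0=\mathrm{id},\quad\psi^0\equiv1.
\]
Let $\Wel$ be the sum of $|A|^p+(\det A)^{-q}$ and a nonnegative function in $C_c^\infty(\GL)$, chosen so that $\Wel$ equals a constant $\kappa$ near the identity matrix. Up to constant factors and this compactly supported change, these are the model densities of \cite[Remark~2.1]{ES}. All hypotheses of~\cite{ES} hold, including the smallness condition, since $\nabla^2\vD=0$.

Suppose a weak solution satisfies~\eqref{eq:ES} with $\V$ replaced by $0$. By~\eqref{eq:class} and the compact embedding $W^{2,\beta}\subset C^1(\overline\Omega)$, the field $F$ is continuous on $[0,T]\times\overline\Omega$. So there is $t_1>0$ such that $\Wel(F)=\kappa$ and $\partial_A\Wel(F)=0$ for $t\le t_1$. On $[0,t_1]$ consider the bounded function
\[
\eta(t)=\fe(t,y(t),\psi(t))-\kappa|\Omega|=\int_\Omega|\nabla^2v|^\beta+\Wpf\dd x\ge0,
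\]
which satisfies $\eta(0)=0$. Here $u=v$, so~\eqref{eq:power} gives
\[
\partial_t\fe=\int_\Omega\beta|\nabla^2v|^\beta-b|\xi|^2\dd x\le\beta\eta.
\]
Thus $\eta(t)\le\beta\int_0^t\eta\dd s$ for a.a.\ $t\le t_1$, and $\eta=0$ a.e.\ by Gronwall's lemma. It follows that $\nabla\psi=0$ and that $v(t)$ is affine. As $\GD$ lies in no hyperplane, $v(t,x)=e^tx$ on $(0,t_1)$. Then $S=0$ and $H=0$, while the viscous stress $2F\dot{\mathsf C}$ is $4e^{3t}$ times the identity matrix. So~\eqref{eq:weak3} forces $\int_\Omega\dv w\dd x=0$ for all $w\in X$. This is false for $w(x)=\phi(x_d)x$, where $\phi$ is smooth, vanishes on $[0,\infty)$ and is positive on $(-\infty,0)$.
\end{proof}

\end{document}
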